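\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\co}{\colon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\labela}{\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}}
\newcommand{\labeli}{\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}

\begin{document}

\title[The image of the WRT functor]{The image of the Witten--Reshetikhin--Turaev functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which vectors of the $SO(3)$ Witten--Reshetikhin--Turaev TQFT are states of 3-manifolds, at every root of unity $\zeta$ of odd order $r\geq 5$. For $r\equiv 3 \bmod 4$ the TQFT is a full functor over $\ZZ[\zeta,1/r]$: every linear map is induced by a single cobordism. We prove an analogue, up to scalars, for all simply laced gauge groups.
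\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

A 3-dimensional Topological Quantum Field Theory (TQFT) assigns a vector space $V(\Sigma)$ to each closed oriented surface $\Sigma$, and a vector $Z(M)\in V(\Sigma)$ to each compact oriented 3-manifold $M$ bounded by $\Sigma$. Vectors of the form $Z(M)$ are called states. The main examples are the Chern--Simons theories of Witten \cite{Wi}, constructed by Reshetikhin and Turaev \cite{RT,Tu} and, through skein theory, by Blanchet, Habegger, Masbaum, and Vogel \cite{BHMV}. The states form a countable set, and no axiom relates this set to the addition of $V(\Sigma)$. We are concerned with the problem of describing it, that is, of finding the image of the functor~$Z$.

Salton, Swingle, and Walter \cite{SSW} studied this problem for unions of tori. They solved it for the abelian theories they consider, where the states are the stabilizer states of quantum information theory. For the $SO(3)$ theory at suitable prime levels they obtained an approximate answer: up to a scalar, any vector is a limit of states. This belongs to a line of density theorems which includes those of Freedman, Larsen, and Wang \cite{FLW,LW} on braid and mapping class groups and that of Wong \cite{Wo} on invariants of closed manifolds. Such theorems do not decide whether a given vector is a state. On the arithmetic side, Gilmer and Masbaum \cite{GM} computed the lattice spanned by the states of connected manifolds at prime levels, which again does not say which of its elements are states. In this paper, we solve the problem exactly for the $SO(3)$ theories, for all surfaces and all odd levels $r \geq 5$.

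Let $\zeta$ be a root of unity of odd order $r\geq 5$, and let $\Lambda(\Sigma)\subset V(\Sigma)$ be the free $\ZZ[\zeta,1/r]$-module of full rank spanned by the links in a handlebody. We prove (see Theorem~\ref{thm-SO3}) that the set of states is
$$
\Lambda(\Sigma) \quad \text{if $r\equiv 3 \bmod 4$,} \qquad\qquad \Lambda(\Sigma)\cup \sqrt{-1}\,\Lambda(\Sigma) \quad \text{if $r\equiv 1 \bmod 4$.}
$$
In the first case, the sum of two states is therefore a state, and every $\ZZ[\zeta,1/r]$-linear map $\Lambda(\Sigma)\to\Lambda(\Sigma')$ is induced by a cobordism. The manifolds here may be disconnected. Connected manifolds, and even hyperbolic ones, give the same vectors up to powers of the invariant of $S^3$ (see Corollary~\ref{cor-connected}). As an application, for primes $r\equiv 3 \bmod 4$ we show that the embedding obstruction of Frohman and Kania-Bartoszy\'nska \cite{FK} can be any ideal away from $r$. In particular, it need not be principal (see Corollary~\ref{cor-FKB}).

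Next, we consider an arbitrary simply laced gauge group, at levels $r$ with no small prime factor. There we prove that any $\QQ(\zeta)$-linear combination of suitably normalized states is proportional to a state (see Theorem~\ref{thm-ADE}). This is weaker than the result for $SO(3)$, since we do not control the factor of proportionality. Even levels and groups which are not simply laced are not treated.

The proofs regard manifolds bounded by tori as tensors which can be contracted by gluing. By playing the vanishing of fusion coefficients against the Galois symmetry of Coste and Gannon \cite{CG}, we single out two colors and build two manifolds which respectively copy and distribute a choice between them. These manifolds then multiply and add states. This last step is borrowed from the graphical calculi of quantum computing: see \cite{CKMR} for arithmetic with the GHZ and W tensors, and \cite{JPV} for the addition of controlled states. What is new is the construction of these tensors by 3-manifolds.

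Here is the plan. In Section~\ref{sect-tensors}, we recall the properties of TQFTs that we need and reduce the addition of states to the existence of what we call a switch. Section~\ref{sect-SO3} deals with the $SO(3)$ theories, and Section~\ref{sect-ADE} with simply laced groups.

All manifolds are compact and oriented, and all vector spaces are complex. When $r$ is odd, exponents of an $r$-th root of unity are read in $\ZZ/r\ZZ$, where $2$ is invertible.

\section{States and switches}\label{sect-tensors}

Throughout this section, $\cc$ is a modular category over $\CC$. We denote by $I$ the set of its simple objects (up to isomorphism), by $d_a$ and $\theta_a$ the dimension and the twist of $a\in I$, and by $N_{a,b}^c$ the fusion coefficients. We fix a square root $\dd$ of $\sum_a d_a^2$ and set $\kappa=\dd^{-1}\sum_a \theta_a d_a^2$.

\subsection{States}\label{sect-states}
Let $(V,Z)$ be the TQFT derived from $\cc$, see \cite[Chapter IV]{Tu}. As usual, surfaces carry a Lagrangian subspace of their first homology and 3-manifolds carry an integer weight. A change of weight multiplies $Z$ by a power of $\kappa$, and every power occurs. A \emph{state} of a closed surface $\Sigma$ is a vector $Z(M)\in V(\Sigma)$, where $M$ is a weighted 3-manifold with boundary $\Sigma$. The manifold $M$ may be disconnected, and it contains no colored link or graph. Recall that
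\begin{equation}\label{eq-sum}
Z(S^3)=\dd^{-1}, \qquad Z(S^2\times S^1)=1, \qquad Z(M\# M')=\dd\, Z(M\sqcup M').
\end{equation}
Hence the group $U\subset \CC^*$ generated by $\dd$ and $\kappa$ consists of states of the empty surface. Taking disjoint unions, we see that the set of states of $\Sigma$ is stable under~$U$.

\subsection{The torus}\label{sect-torus}
The space $V=V(S^1\times S^1)$ has a basis $(e_a)_{a\in I}$ given by the solid torus with its core colored by $a$. We write $e$ for the vector associated with the unit object, and we give $V$ the bilinear form $\langle\, ,\rangle$ for which this basis is orthonormal. The \emph{support} of a vector is the set of $a\in I$ at which its coordinate is nonzero. Set
$$
S e_a=\sum_{b\in I} s_{a,b}\, e_b, \qquad T e_a=\theta_a e_a, \qquad \Omega=Se=\sum_{a\in I} d_a e_a,
$$
where $s_{a,b}$ is the invariant of the colored Hopf link. Then $S^2 e_a=\dd^2 e_{a^*}$. The space $V$ has two commutative products:
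$$
\mu(e_a\otimes e_b)=e_ae_b=\sum_{c\in I} N_{a,b}^c\, e_c \qquad \text{and} \qquad m(e_a\otimes e_b)=\delta_{a,b}\, d_a^{-1} e_a .
$$
Their units are $e$ and $\Omega$, and the Verlinde formula says that $S\mu=m(S\otimes S)$. Unless otherwise stated, $V^{\otimes k}$ is an algebra for the product induced by $\mu$. Note that the support of $m(v\otimes w)$ is the intersection of the supports of $v$ and $w$.

\subsection{Closed classes}\label{sect-classes}
A \emph{tensor} is an element of $V^{\otimes k}$ for some $k\geq 0$. Using $\langle\, ,\rangle$, we view linear maps $V^{\otimes k}\to V^{\otimes l}$ as tensors. A class of tensors is \emph{closed} if it is stable under tensor products, permutations of the factors, and contractions of two factors. Such a class is stable under composition and under the transposition $F\mapsto F^t$.

Let $\cA_0$ be the class of states of disjoint unions of tori. It contains $e$. The mapping cylinders of the torus give $S^{\pm1}$ and $T^{\pm1}$, and the product of a pair of pants with a circle gives $\mu$, in each case up to a factor in $U$. Gluing two boundary tori gives the contraction, after inserting $\dd^{-2}S^2$ if necessary. Thus $\cA_0$ is closed and contains
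\begin{equation}\label{eq-basic}
U,\quad e,\quad \Omega,\quad S^{\pm1},\quad T^{\pm1},\quad \mu,\quad m .
\end{equation}
For $F,F'\co V\to V$, set $F\odot F'=m(F\otimes F')m^t$. Its matrix entries are
\begin{equation}\label{eq-odot}
(F\odot F')_{a,b}=d_a^{-1}d_b^{-1}\,F_{a,b}\,F'_{a,b}.
\end{equation}
Any closed class containing $\cA_0$ is stable under $\odot$.

\subsection{Switches}\label{sect-switches}
Let $\cA$ be a closed class containing $\cA_0$. A \emph{switch} for $\cA$ is a vector $f\in V\cap\cA$ for which there are maps $\Delta^{\times},\Delta^{+}\co V\to V\otimes V$ in $\cA$ with
$$
\Delta^{\times}e=\Delta^{+}e=e\otimes e, \qquad \Delta^{\times}f=f\otimes f, \qquad \Delta^{+}f=f\otimes e+e\otimes f .
$$
Given a switch $f$, we say that $v\in V^{\otimes k}$ is \emph{controlled} if $\cA$ contains a map $c\co V\to V^{\otimes k}$ such that $c(e)=e^{\otimes k}$ and $c(f)=v$. We denote by $\cK$ the set of controlled vectors of $V$. Clearly $f\in\cK$, and all controlled tensors belong to $\cA$.

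\begin{lem}\label{lem-switch}
Let $f$ be a switch, and assume that $\omega e\in\cK$ for some root of unity $\omega\neq 1$. Then:
\begin{enumerate}
\labeli
\item $\cK$ is a $\ZZ[\omega]$-subalgebra of $V$, and $m(v\otimes w)\in\cK$ for all $v,w\in\cK$.
\item Any $\ZZ[\omega]$-linear combination of tensors $v_1\otimes\cdots\otimes v_k$, with $k\geq1$ and $v_1,\dots,v_k\in\cK$, belongs to $\cA$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v,w\in V^{\otimes k}$ be controlled by $c$ and $c'$, and let $\mu_k\in\cA$ be the product of $V^{\otimes k}$. Since $e^{\otimes k}$ is the unit, the maps
$$
\mu_k(c\otimes c')\Delta^{\times} \qquad\text{and}\qquad \mu_k(c\otimes c')\Delta^{+}
$$
both send $e$ to $e^{\otimes k}$, and they send $f$ to $vw$ and $v+w$, respectively. So the controlled tensors of $V^{\otimes k}$ are stable under sums and products. If $v\in\cK$, then $e\otimes\cdots\otimes v\otimes\cdots\otimes e$ is controlled, whatever the position of $v$. In particular $\omega e^{\otimes k}$ is controlled. If $n$ is the order of $\omega$, then $\omega^n=1$ and $\omega+\cdots+\omega^{n-1}=-1$. Hence the controlled tensors form a $\ZZ[\omega]$-subalgebra of $V^{\otimes k}$, and it contains the tensors $v_1\otimes\cdots\otimes v_k$ of (ii). Finally, for $k=1$, the map $m(c\otimes c')\Delta^{\times}$ controls $m(v\otimes w)$.
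\end{proof}

\subsection{From tori to arbitrary surfaces}\label{sect-links}
For each closed surface $\Sigma$, we fix a connected weighted manifold $H$ bounded by $\Sigma$ which is a connected sum of handlebodies. (If $\Sigma$ is empty, then $H=S^3$.) A framed link $L\subset H$ with $k$ ordered oriented components and a tensor $w\in V^{\otimes k}$ determine a vector $[L;w]\in V(\Sigma)$, obtained by coloring $L$ and extending linearly. Components colored by $e$ may be erased. We write $[L;\Omega]$ for $[L;\Omega^{\otimes k}]$.

\begin{lem}\label{lem-links}
\begin{enumerate}
\labeli
\item Every state of $\Sigma$ belongs to $U\,[L;\Omega]$ for some link $L$.
\item Let $L_1,\dots,L_n$ be framed links in $H$. Color their components by vectors of~$V$, let $x_1,\dots,x_n\in V(\Sigma)$ be the resulting vectors, and let $c_1,\dots,c_n\in\CC$. Then $\sum_i c_ix_i=[L;w]$ for a nonempty link $L$ and a tensor $w=\sum_i c_iw_i$, where each $w_i$ is a tensor product of copies of $e$ and of the given colors.
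\item If $w\in\cA_0$, then $[L;w]$ is a state.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq-sum}, it is enough to prove (i) for a connected manifold. Such a manifold is obtained from $H$ by surgery on a link, by the Lickorish--Wallace theorem, and (i) is the surgery formula. For (ii), make the links disjoint by an isotopy and let $L$ be their union, with an unknot added if this union is empty. Let $w_i$ carry the given colors on $L_i$ and the color $e$ elsewhere. For (iii), glue a manifold with state $w$ to the exterior of $L$ and adjust the weight.
\end{proof}

\subsection{Dilations}\label{sect-dilations}
Let $\zeta$ be a root of unity of odd order $r$, and let $E$ be a free $\ZZ/r\ZZ$-module of finite rank with a perfect symmetric bilinear form. On the vector space with basis $(\delta_x)_{x\in E}$, consider the invertible operators
$$
\Phi\delta_x=\sum_{y\in E}\zeta^{(x,y)}\delta_y, \qquad \Theta\delta_x=\zeta^{(x,x)/2}\delta_x, \qquad G_a\delta_x=\delta_{ax},
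$$
where $a\in(\ZZ/r\ZZ)^*$. The next lemma is a classical property of the Weil representation. It is a special case of the fact that the Galois symmetries of \cite{CG} are induced by mapping classes (see \cite{Ba}).

\begin{lem}\label{lem-dilation}
If $ab\equiv1 \bmod r$, then $\Phi\Theta^a\Phi\Theta^b\Phi\Theta^a$ is a nonzero multiple of $G_a$.
\end{lem}
\begin{proof}
Set $\gamma=\sum_y\zeta^{b(y,y)/2}$. Completing the square gives
$$
\Phi\Theta^b\Phi\,\delta_x=\gamma\sum_{z\in E}\zeta^{-a(x+z,x+z)/2}\delta_z, \quad\text{and so}\quad \Theta^a\Phi\Theta^b\Phi\Theta^a\,\delta_x=\gamma\sum_{z\in E}\zeta^{-a(x,z)}\delta_z .
$$
The image of the last vector under $\Phi$ is $\gamma\,|E|\,\delta_{ax}$. Since all the operators are invertible, $\gamma\neq0$.
\end{proof}

\section{The states of the $SO(3)$ theories}\label{sect-SO3}

In this section, $r\geq5$ is odd, $A$ is a root of unity of order $2r$, and $\zeta=A^2$. We set
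$$
R=\ZZ[\zeta,1/r] \qquad\text{and}\qquad [n]=\frac{\zeta^n-\zeta^{-n}}{\zeta-\zeta^{-1}}.
$$
Since $r=\prod_{j=1}^{r-1}(1-\zeta^j)$, the number $[n]$ is a unit of $R$ unless $r$ divides $n$.

\subsection{The theory}\label{sect-SO3-def}
We consider the $SO(3)$ theory at $A$ of \cite{BHMV}, with weights as in Section~\ref{sect-states}. Its simple objects are the Jones--Wenzl colors $n-1$ with $n$ in $I=\{1,3,\dots,r-2\}$. We label them by $n$, so that $e=e_1$. They are self-dual, and
$$
d_n=[n], \qquad \theta_n=\zeta^{(n^2-1)/2}, \qquad s_{n,n'}=[nn'], \qquad \dd^2=\frac{-r}{(\zeta-\zeta^{-1})^2}.
$$
Each factor $1-\zeta^j$ of $r$ is divisible by $\zeta-\zeta^{-1}$, and there are at least four of them. Hence, in $\ZZ[\zeta]$,
\begin{equation}\label{eq-divides}
\dd^2 \text{ divides } r \qquad\text{and}\qquad r \text{ divides } \dd^4 .
\end{equation}
The numbers $\dd^2$ and $\kappa\dd$ are units of $R$. By the evaluation of the quadratic Gauss sum, $\dd\in R^*$ if $r\equiv3 \bmod 4$ and $\dd\in\sqrt{-1}\,R^*$ if $r\equiv1 \bmod 4$.

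Let $\Lambda(\Sigma)\subset V(\Sigma)$ be the image of the Kauffman bracket skein module of $H$ with coefficients in $R$. By \cite[Section 4]{BHMV}, the admissible colorings of a spine of the handlebodies form a basis both of $V(\Sigma)$ over $\CC$ and of $\Lambda(\Sigma)$ over $R$. Moreover, up to factors in $U$, the modules $\Lambda(\Sigma)$ are multiplicative under disjoint union and the pairing between $\Lambda(-\Sigma)$ and $\Lambda(\Sigma)$ is perfect. For the torus, $\Lambda$ has basis $(e_n)_{n\in I}$.

\subsection{The image of the functor}\label{sect-SO3-thm}

\begin{thm}\label{thm-SO3}
For any closed surface $\Sigma$, the set of states of $\Sigma$ is $\Lambda(\Sigma)\cup\dd\Lambda(\Sigma)$. In particular, if $r\equiv3 \bmod 4$, then $Z$ is a full functor from the category of weighted cobordisms to the category of $R$-modules.
\end{thm}

Theorem~\ref{thm-SO3} is proved in Section~\ref{sect-proof-SO3}. We first give two consequences.

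\begin{cor}\label{cor-connected}
Let $v\in\Lambda(\Sigma)$. For every sufficiently large integer $j$, the vector $\dd^jv$ is the state of a connected manifold. If no component of $\Sigma$ is a sphere, then this manifold may be chosen with hyperbolic interior.
\end{cor}
\begin{proof}
Take the connected sum of the components of a manifold with state $v$, and then further connected sums with $S^2\times S^1$. By \eqref{eq-sum}, each sum multiplies the state by $\dd$. If $\Sigma$ contains no sphere, then the resulting manifold contains a knot with hyperbolic exterior \cite{My}. Choose a longitude of this knot. By Thurston's Dehn surgery theorem, the surgery of slope $1/(rn)$ is hyperbolic for large $n$. It changes the gluing of a solid torus by the $rn$-th power of a Dehn twist. Since $T^r$ is the identity, the state is unchanged after an adjustment of the weight.
\end{proof}

\subsection{Embedding obstructions}\label{sect-FKB}
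Assume that $r\equiv3 \bmod 4$ is prime. For a closed connected 3-manifold $M$, the number $\dd Z(M)$ belongs to $\ZZ[\zeta]$, see \cite{Mu,MR}. (So the power of $\dd$ in Corollary~\ref{cor-connected} cannot be removed.) Following \cite{FK,GM}, we associate with a connected 3-manifold $N$ the ideal $\mathfrak{I}(N)\subset\ZZ[\zeta]$ generated by the numbers $\dd Z(M)$, where $M$ runs over the closed connected manifolds containing $N$. If $N$ embeds in $S^3$, then $\mathfrak{I}(N)=\ZZ[\zeta]$.

\begin{cor}\label{cor-FKB}
For any ideal $\mathfrak{a}$ of $\ZZ[\zeta]$, there is a connected 3-manifold $N$ bounded by a torus such that $\mathfrak{I}(N)R=\mathfrak{a}R$. In particular, every ideal class of $\ZZ[\zeta]$ contains an ideal $\mathfrak{I}(N)$, and $\mathfrak{I}(N)$ need not be principal for $r=23$.
\end{cor}
\begin{proof}
The ideal $\mathfrak{a}$ has two generators $x,y$. Choose a connected $N$ with state $\dd^j(xe_1+ye_3)$. The invariant of a closed manifold containing $N$ is the pairing of this state with an element of $\Lambda$, and so it lies in $\mathfrak{a}R$. Conversely, by gluing to $N$ connected manifolds whose states are unit multiples of $e_1$ and of $e_3$, we obtain unit multiples of $x$ and of $y$. For the last assertion, recall that the only prime of $\ZZ[\zeta]$ above $r$ is principal, and that the class number is $3$ for $r=23$.
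\end{proof}

\subsection{Remark}
Theorem~\ref{thm-SO3} is not a formal property of TQFTs. For a Deligne product of two nontrivial modular categories, all states are decomposable tensors, and so most linear combinations of states are not even proportional to states. This applies to the Turaev--Viro theory of the category considered here.

\subsection{Proof of Theorem~\ref{thm-SO3}}\label{sect-proof-SO3}
We extend the notation $e_n$ to all $n\in\ZZ$ by the rules $e_{n+r}=e_n$ and $e_{-n}=-e_n$. The characters of the algebra $V$ are then the maps $e_n\mapsto[nb]/[b]$ with $b\in I$. Hence, for all $n\in\ZZ$,
\begin{equation}\label{eq-fusion}
e_2e_n=e_{n-1}+e_{n+1} \qquad\text{and}\qquad e_3e_n=e_{n-2}+e_n+e_{n+2}.
\end{equation}
Also $m(e_n\otimes e_n)=e_n/[n]$ if $r$ does not divide $n$. We will often use that $e_5$ is orthogonal to $e_1$ and $e_3$. (It is zero when $r=5$.) We set $d=[3]$.

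Apply Section~\ref{sect-dilations} to $E=\ZZ/r\ZZ$ with $(x,y)=xy$, and identify $e_n$ with $\delta_n-\delta_{-n}$. Then $S$ and $T$ are multiples of the restrictions of $\Phi$ and $\Theta$. The operator $G_a$ sends $e_n$ to $e_{an}$, and so it is orthogonal. By Lemma~\ref{lem-dilation} and \eqref{eq-basic}, there is $u_a\in\CC^*$ such that $\cA_0$ contains $u_aG_a$ and its inverse. Transposing the inverse, we get
\begin{equation}\label{eq-Ga}
u_aG_a\in\cA_0, \qquad u_a^{-1}G_a\in\cA_0, \qquad G_a\otimes G_a\in\cA_0 .
\end{equation}

\begin{claim}\label{claim-first}
The class $\cA_0$ contains $-1$, $G_2^{\pm1}$, $e_2$, $e_1+e_3$, $e_3+e_5$, and $e_3/d$.
\end{claim}
\begin{proof}
By \eqref{eq-Ga}, $\cA_0$ contains $u_2^{\pm1}e_2$. As $r-2$ is odd, suitable products of these vectors give $u_2^{\pm1}e_2^{r-2}\in\cA_0$. By \eqref{eq-fusion}, the vector $e_2^{r-2}$ is the sum of $e_{r-1}=-e_1$ and of a combination of $e_2,e_4,\dots,e_{r-3}$, which are orthogonal to $e_1$. Pairing with $e_1$ gives $-u_2^{\pm1}\in\cA_0$, and so $-G_2\in\cA_0$. Hence $\cA_0$ contains $-e_2$ and $e_4$, and therefore
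$$
e_2^2=e_1+e_3, \qquad -e_2e_4=-(e_3+e_5), \qquad m\bigl(e_2^2\otimes(-e_2e_4)\bigr)=-e_3/d .
$$
The pairing of the last vector with $\Omega$ is $-1$. The claim follows, since $G_2^{-1}=G_2^t$.
\end{proof}

\begin{claim}\label{claim-d}
The class $\cA_0$ contains $d$ and $e_3$.
\end{claim}
\begin{proof}
Set $\tau(x,y,z)=\langle m(x\otimes y),z\rangle$. For $a\in(\ZZ/r\ZZ)^*$, we have
\begin{gather*}
\langle\Omega,G_ae_1\rangle=[a], \qquad \tau(G_ae_1,G_ae_1,G_ae_1)=[a]^{-1},\\
\tau\bigl(G_a(e_1+e_3),G_a(e_1+e_3),G_a(e_3+e_5)\bigr)=[3a]^{-1}.
\end{gather*}
For $a=1$, this gives $d^{-1}\in\cA_0$. For any $a$, the squares of these three numbers belong to $\cA_0$, because $G_a\otimes G_a\in\cA_0$. The Galois conjugates of $d$ are the numbers $[3a]/[a]$. Their product $\nu$ is an integer and a unit of $R$, so its prime factors divide $r$. Since
$$
d=d^{-1}\,\nu^2\prod_{a\neq1}\frac{[a]^2}{[3a]^2},
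$$
it is enough to prove that $\nu^2\in\cA_0$. If $3$ does not divide $r$, then $\nu=1$.

Assume that $3$ divides $r$, so that $r$ is not prime. Let $\ell$ be a prime factor of $r$ and set $j=r/\ell>1$. Then
\begin{align*}
\langle\Omega,T^{\pm j}\Omega\rangle
&\overset{(i)}{=}\frac{\zeta^{\mp j/2}}{2(\zeta-\zeta^{-1})^2}\sum_{n \bmod r}\zeta^{\pm jn^2/2}\bigl(\zeta^{2n}-2+\zeta^{-2n}\bigr)\\
&\overset{(ii)}{=}\frac{-j\,\zeta^{\mp j/2}}{(\zeta-\zeta^{-1})^2}\sum_{n \bmod \ell}\zeta^{\pm jn^2/2}.
\end{align*}
Equality $(i)$ uses the values of $d_n$ and $\theta_n$. Equality $(ii)$ holds because $\zeta^{\pm jn^2/2}$ has period $\ell$ in $n$, while $\zeta^{2\ell}\neq1$. The two Gauss sums modulo $\ell$ have product $\ell$. Hence
$$
\langle\Omega,T^{j}\Omega\rangle\,\langle\Omega,T^{-j}\Omega\rangle=\frac{j^2\ell}{(\zeta-\zeta^{-1})^4}=\frac{\dd^4}{\ell},
$$
and $1/\ell\in\cA_0$. On the other hand, $\cA_0$ contains $\prod_a\dd^2[a]^{-2}$. This is the norm of $\dd^2$, which by \eqref{eq-divides} is an integer with the same prime factors as $r$. Dividing it by all but one of its prime factors, counted with multiplicity, we find that $\cA_0$ contains every prime factor of $r$. So $\nu^2\in\cA_0$.
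\end{proof}

\begin{claim}\label{claim-switch}
The vector $e_3$ is a switch for $\cA_0$.
\end{claim}
\begin{proof}
Let $B$ be the span of $e_1$ and $e_3$. The following operators belong to $\cA_0$:
$$
P(v)=m\bigl((e_1+e_3)\otimes v\bigr), \qquad N(v)=e_3v, \qquad N'(v)=G_2\bigl(e_2\,G_2^{-1}v\bigr).
$$
The operator $P$ vanishes on $B^\perp$, and $N'e_n=e_{n-2}+e_{n+2}$. By \eqref{eq-fusion}, the blocks of $P$, $N$, $N'$ indexed by $\{1,3\}$ are respectively
$$
\begin{pmatrix}1&0\\0&d^{-1}\end{pmatrix}, \qquad \begin{pmatrix}0&1\\1&1\end{pmatrix}, \qquad \begin{pmatrix}-1&1\\1&0\end{pmatrix}.
$$
By \eqref{eq-odot}, the operator $J=d^2P(N\odot N')P$ exchanges $e_1$ and $e_3$ and vanishes on $B^\perp$. It belongs to $\cA_0$ by Claim~\ref{claim-d}. Then $dJPJ$ fixes $e_1$ and multiplies $e_3$ by $d$, so that
$$
\Delta^{\times}=d\,m^tJPJ
$$
sends $e_1$ to $e_1\otimes e_1$, sends $e_3$ to $e_3\otimes e_3$, and vanishes on $B^\perp$.

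Next, the only nonzero entries of $JNJ$ are those indexed by $(1,1)$, $(1,3)$, $(3,1)$, and they are equal to $1$. Apply $\Delta^{\times}\otimes\Delta^{\times}$ to $V\otimes V$ and contract the two middle factors with $JNJ$. This gives the orthogonal projection $\Pi\in\cA_0$ onto the span of $e_1\otimes e_1$, $e_1\otimes e_3$, and $e_3\otimes e_1$. Since $N_{1,a}^c=\delta_{a,c}$, the map $\Delta^{+}=\Pi\mu^t$ sends $e_1$ to $e_1\otimes e_1$ and $e_3$ to $e_3\otimes e_1+e_1\otimes e_3$.
\end{proof}

We can now conclude. The map $v\mapsto\langle e_1+e_3,Tv\rangle\,e_1$ controls $\theta_3e_1=\zeta^4e_1$, and $\zeta^4$ has order $r$. By Lemma~\ref{lem-switch}(i), $\cK$ is a $\ZZ[\zeta]$-algebra containing $e_3$. By \eqref{eq-fusion}, it contains all the $e_n$. Lemma~\ref{lem-switch}(ii) then shows that every tensor of $V^{\otimes k}$, $k \geq 1$, with coordinates in $\ZZ[\zeta]$ belongs to $\cA_0$. By \eqref{eq-divides} we have $R=\ZZ[\zeta,\dd^{-2}]$, and so the same holds for tensors with coordinates in $R$.

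An element of $\Lambda(\Sigma)$ is an $R$-linear combination of links in $H$, and the core of the solid torus has coordinates in $R$. By Lemma~\ref{lem-links}(ii) and (iii), every element of $\Lambda(\Sigma)$ is a state. Thus $U\Lambda(\Sigma)$ consists of states. Conversely, $[L;\Omega]\in\Lambda(\Sigma)$ for any link $L$, and so every state lies in $U\Lambda(\Sigma)$ by Lemma~\ref{lem-links}(i). Since $\dd^2$ and $\kappa\dd$ are units of $R$, we have $U\Lambda(\Sigma)=\Lambda(\Sigma)\cup\dd\Lambda(\Sigma)$.

If $r\equiv3 \bmod 4$, then $U\subset R^*$, and $\Lambda(-\Sigma\sqcup\Sigma')$ is the module of $R$-linear maps $\Lambda(\Sigma)\to\Lambda(\Sigma')$. This gives the second assertion and completes the proof.

\section{Simply laced gauge groups}\label{sect-ADE}

In this section, $\g$ is a simply laced simple Lie algebra of rank at least $2$. We denote by $Q$ its root lattice, with roots of square length $2$, by $\alpha_i$ its simple roots, by $\alpha_0$ its highest root, by $\rho$ the half-sum of its positive roots, by $W$ its Weyl group, and by $h$ its Coxeter number. We write $\beta\geq0$ if $\beta$ is a sum of simple roots.

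\subsection{The theory}\label{sect-ADE-def}
Let $r\geq h+3$ be prime to $2h$, and set $\zeta=\exp(2\pi\sqrt{-1}/r)$. Consider the modular category of $\g$ at level $r-h$, see \cite[Section 3.3]{BK}. Let $\cc$ be its full subcategory whose simple objects are the dominant weights $\lambda\in Q$ with $(\lambda+\rho,\alpha_0)<r$. The category $\cc$ is modular, and its TQFT is the Chern--Simons theory of the adjoint group (see \cite{Le} and the references therein). We use the following facts.
\begin{enumerate}
\labela
\item Set $E=Q/rQ$, view $\rho$ as an element of $E$, and identify $e_\lambda$ with the vector $\sum_{w\in W}\sgn(w)\,\delta_{w(\lambda+\rho)}$. Then $V$ is the space of $W$-anti-invariant vectors. By the Kac--Peterson formulas, $S$ and $T$ are multiples of the restrictions of $\Phi^{\pm1}$ and $\Theta$, with $\theta_\lambda=\zeta^{(\lambda,\lambda+2\rho)/2}$. Also $d_\lambda\in\ZZ[\zeta]$.
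\item If $\lambda+\lambda'\in I$, then $e_\lambda e_{\lambda'}$ is given by the tensor product of $\g$-modules.
\item Any nontrivial simple object of $\cc$ generates $\cc$.
\end{enumerate}
Fact (c) follows from Sawin's classification \cite{Sa}. At level at least $3$, a fusion subcategory either contains all of $\cc$ or consists of the invertible objects $(r-h)\varpi$ for some minuscule or zero weights $\varpi$. As $r-h$ is prime to the index of $Q$ in the weight lattice, $(r-h)\varpi\in Q$ only for $\varpi=0$.

\subsection{Linear combinations of states}\label{sect-ADE-thm}
Let $\Lambda_\QQ(\Sigma)$ be the $\QQ(\zeta)$-span in $V(\Sigma)$ of the vectors $[L;\Omega]$, where $L$ runs over the framed links in $H$. By Lemma~\ref{lem-links}(i), every state belongs to $U\Lambda_\QQ(\Sigma)$.

\begin{thm}\label{thm-ADE}
There is a constant $c(\g)$ with the following property. If all prime factors of $r$ exceed $c(\g)$, then for any closed surface $\Sigma$, every vector of $\Lambda_\QQ(\Sigma)$ is a nonzero multiple of the state of a connected manifold.
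\end{thm}

Thus the lines spanned by states are exactly those spanned by vectors of $\Lambda_\QQ(\Sigma)$. In particular, they are dense in the projectivization of the complex span of the states. This span may be smaller than $V(\Sigma)$, for instance because of the automorphisms of the Dynkin diagram. The rest of the section contains the proof.

\subsection{Proof of Theorem~\ref{thm-ADE}}\label{sect-proof-ADE}
Let $\cA$ be the closed class of all nonzero multiples of tensors of $\cA_0$. By (a) and Lemma~\ref{lem-dilation}, $\cA$ contains $G_a^{\pm1}$ for every $a$ prime to~$r$. The operator $G_a$ permutes the basis of $V$ up to signs, and this permutation commutes with duality. If $a$ is odd and $\lambda'=a(\lambda+\rho)-\rho$ belongs to $I$, then $G_ae_\lambda=e_{\lambda'}$.

Until the end of Claim~\ref{claim-X}, we use finitely many weights and positive integers, all depending only on $\g$. We choose $c(\g)$ so large that these integers are prime to $r$ and that (b) applies to all products of these weights that we write down. In particular, for the even integers $n\geq0$ which occur,
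$$
e_{n\rho}=G_{n+1}e\in\cA .
$$
Note that the weights $n\rho$ are self-dual.

We need one property of tensor products. Let $\lambda,\lambda'$ and $\lambda+\lambda'-\beta$ be dominant weights, with $\beta=\sum_i\beta_i\alpha_i$. Then
\begin{equation}\label{eq-PRV}
\begin{aligned}
&N_{\lambda,\lambda'}^{\lambda+\lambda'-\beta}=0 \quad\text{unless $\beta\geq0$,}\\
&N_{\lambda,\lambda'}^{\lambda+\lambda'-\beta}>0 \quad\text{if $0\leq\beta_i\leq\min\bigl((\lambda,\alpha_i),(\lambda',\alpha_i)\bigr)$ for all $i$.}
\end{aligned}
\end{equation}
Indeed, by \cite{PRV}, this multiplicity is the dimension of the space of vectors of weight $\lambda'-\beta$ in the simple module of highest weight $\lambda'$ which are killed, for each $i$, by the $((\lambda,\alpha_i)+1)$-th power of the $i$-th raising operator. Under the hypothesis of the second line, this condition is automatic and the weight space is that of the Verma module.

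\begin{claim}\label{claim-box}
Let $j\in\{2,4\}$. If the even integer $n$ is large enough, then $\cA$ contains a vector with support
$$
B(n,j)=\{n\rho-\beta \;|\; 0\leq\beta\leq j\rho\}.
$$
\end{claim}
\begin{proof}
Write $n=n'+n''$ with $n',n''$ even and large. By \eqref{eq-PRV}, the support of $x=e_{n'\rho}e_{n''\rho}$ contains $B(n,j)$ and consists of weights $\lambda\leq n\rho$. The coordinate of $y=e_{n\rho}e_{(2n-j)\rho}$ at $\lambda$ is $N_{\lambda,n\rho}^{(2n-j)\rho}$. By \eqref{eq-PRV} again, the support of $y$ contains $B(n,j)$ and consists of weights $\lambda\geq(n-j)\rho$. So $m(x\otimes y)$ has support $B(n,j)$.
\end{proof}

\begin{claim}\label{claim-X}
There is a self-dual $X\in I\setminus\{0\}$ such that:
\begin{enumerate}
\labeli
\item $\cA$ contains a vector $z$ with support $\{0,X\}$;
\item $\cA$ contains a symmetric operator $F$ with $F_{0,0}\neq0$, $F_{0,X}\neq0$, $F_{X,X}=0$;
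\item $\theta_X$ has order $r$.
\end{enumerate}
\end{claim}
\begin{proof}
Write $2\rho=\sum_ik_i\alpha_i$ and let $k\geq2$ be the largest of the $k_i$. It is attained at a single node of the Dynkin diagram, except in type $A_{2l}$, where it is attained at the two middle nodes. These two nodes are adjacent and exchanged by duality. Let $\gamma$ be the sum of the $\alpha_i$ with $k_i=k$. In all cases, $\gamma$ is a root fixed by duality and $(\rho,\gamma)\in\{1,2\}$.

Set $b=2k-1$, pick a large even integer $n$, and set $p=b(n+1)-1$. The operator $G_b$ carries $B(n,2)$ onto $\{p\rho-b\beta \,|\, 0\leq\beta\leq2\rho\}$. Such a weight lies in $B(p,4)$ if and only if $b\beta_i\leq2k_i$ for all $i$. This means that $\beta_i=0$ when $k_i<k$ and $\beta_i\in\{0,1\}$ when $k_i=k$. By Claim~\ref{claim-box}, $\cA$ contains a vector supported exactly on these two or four weights. The operator $\mathrm{id}\odot S^2\in\cA$ is diagonal, and its entry at $\lambda$ is nonzero if and only if $\lambda$ is self-dual. Applying it, we obtain a vector $z'\in\cA$ with support
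$$
\{p\rho,\;p\rho-b\gamma\}.
$$
Let $F'\in\cA$ be the multiplication tensor $\mu$ contracted with $e_{(2p-4)\rho}$, so that $F'_{\lambda,\lambda'}=N_{\lambda,\lambda'}^{(2p-4)\rho}$. For $\lambda=p\rho-\varepsilon b\gamma$ and $\lambda'=p\rho-\varepsilon'b\gamma$ with $\varepsilon,\varepsilon'\in\{0,1\}$, Formula~\eqref{eq-PRV} applies with $\beta=4\rho-(\varepsilon+\varepsilon')b\gamma$. Since $b\leq2k<2b$, the entry $F'_{\lambda,\lambda'}$ vanishes if and only if $\varepsilon=\varepsilon'=1$.

Now set $z=G_{p+1}^{-1}z'$ and $F=G_{p+1}^{-1}F'G_{p+1}$. The operator $G_{p+1}^{-1}$ carries $p\rho$ to $0$, and it carries $p\rho-b\gamma$ to a self-dual weight $X\neq0$. This gives (i) and (ii). In $E$, the element $X+\rho$ is $W$-conjugate to $\rho-\gamma/(n+1)$. Hence
$$
\theta_X=\zeta^{t} \quad\text{with}\quad t=\frac{1-(n+1)(\rho,\gamma)}{(n+1)^2}.
$$
The numerator and the denominator are nonzero integers depending only on $\g$, and so they are prime to $r$. This gives (iii).
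\end{proof}

\begin{claim}\label{claim-switch-ADE}
The vector $f=e_X/d_X$ is a switch for $\cA$.
\end{claim}
\begin{proof}
By (c), and since $X$ is self-dual, the coordinate of $e_X^j$ at $2\rho$ is nonzero for some $j\geq1$. Applying $m^t$ repeatedly to $z$, we obtain in $\cA$ a tensor $x\,e^{\otimes(j+1)}+y\,e_X^{\otimes(j+1)}$ with $xy\neq0$. Multiply its last $j$ factors and pair the product with $e_{2\rho}$. The first term disappears and the second one does not. Thus $e_X$ and $f$ belong to $\cA$.

Let $B$ be the span of $e$ and $e_X$, and set $P(v)=m(z\otimes v)$ and $N(v)=e_Xv$. The operator $P$ is diagonal, invertible on $B$, and zero on $B^\perp$. We have $N_{0,0}=0$ and $N_{0,X}=N_{X,0}=1$ for the entries of $N$. By \eqref{eq-odot} and Claim~\ref{claim-X}(ii), $P(N\odot F)P$ is a nonzero multiple of the operator $J$ which exchanges $e$ and $e_X$ and vanishes on $B^\perp$. So $J\in\cA$. The map $\Delta^{\times}=m^tJ^2$ sends $e$ to $e\otimes e$ and $f$ to $f\otimes f$.

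Apply $\Delta^{\times}\otimes\Delta^{\times}$ to $V\otimes V$ and contract the two middle factors with $F$. This gives a diagonal operator $\Pi\in\cA$, commuting with the flip, whose nonzero entries are those at $(0,0)$, $(0,X)$, and $(X,0)$. Therefore a multiple $\Delta$ of $\Pi\mu^t$ satisfies
$$
\Delta e=e\otimes e \qquad\text{and}\qquad \Delta f=u\,(f\otimes e+e\otimes f)
$$
for some $u\neq0$. Contracting the second output of $\Delta$ with $e$ gives an operator $Y\in\cA$ with $Ye=e$ and $Yf=uf$. Then $u^{-1}JYJ$ fixes $e$ and divides $f$ by $u$, and we may take $\Delta^{+}=u^{-1}\Delta JYJ$.
\end{proof}

The map $v\mapsto\langle\Omega,Tv\rangle\,e$ controls $\theta_Xe$. By Claim~\ref{claim-X}(iii) and Lemma~\ref{lem-switch}(i), $\cK$ is a $\ZZ[\zeta]$-algebra stable under $m$. It contains $e_X=d_Xf$. By (c), the vector
$$
x=e+e_X+\cdots+e_X^j\in\cK
$$
has positive integer coordinates $x_\lambda$ for large $j$. The map $\sum_\lambda v_\lambda e_\lambda\mapsto(v_\lambda/d_\lambda)_\lambda$ identifies $(V,m)$ with the algebra of functions on $I$, and $\Omega$ with the function $1$. The values $x_\lambda/d_\lambda$ are nonzero algebraic numbers, so they are roots of an integer polynomial with nonzero constant term $q$. Hence $q\Omega$ is an integer combination of positive powers of $x$ for the product $m$, and $q\Omega\in\cK$.

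Finally, let $v\in\Lambda_\QQ(\Sigma)$. Some nonzero integer multiple of $v$ is a $\ZZ[\zeta]$-linear combination of links whose components are all colored by $q\Omega$. By Lemmas~\ref{lem-links}(ii) and~\ref{lem-switch}(ii), this multiple is equal to $[L;w]$ with $w\in\cA$. By Lemma~\ref{lem-links}(iii), $v$ is a nonzero multiple of a state, and by \eqref{eq-sum} the manifold may be taken to be connected. This proves Theorem~\ref{thm-ADE}.

\end{document}
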